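\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{loglemma}{Logarithmic lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ind}[1]{{\mathds{1}_{{#1}}}}

\title[A short proof of the two-parameter inequality]
{A short proof of the two-parameter \\ Bourgain inequality for rational frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-parameter maximal and oscillation inequalities of Krause, Mirek and Trojan for rational frequencies. It rests on one decomposition of the indicator function of an interval, and uses only Plancherel's theorem and the Hardy--Littlewood inequality on $\ell^2(\ZZ)$. The resulting bounds do not depend on the number of frequencies.
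\end{abstract}

\maketitle

\section{Introduction}

For $n\in\NN_0=\NN\cup\{0\}$ write $A_n=(-2^{-n-1},2^{-n-1})$. Bourgain's work \cite{bou} on pointwise convergence of polynomial ergodic averages contains the following estimate.

\begin{loglemma}
If $\Lambda\subset\RR$ is a finite $1$-separated set with at least two elements and $f\in L^2(\RR)$, then
\[
\Big\|\sup_{n\in\NN_0}\Big|\sum_{\lambda\in\Lambda}\calF^{-1}\big(\ind{\lambda+A_n}\calF f\big)\Big|\Big\|_{L^2}
\le C(\log|\Lambda|)^2\|f\|_{L^2},
\]
where $\calF$ denotes the Fourier transform and $C$ is an absolute constant.
\end{loglemma}

For $\Lambda\subset Q^{-1}\ZZ$, Lacey \cite{lac} found a simpler argument, which gives the factor $\log\log(Q\sqrt{|\Lambda|})$ in place of $(\log|\Lambda|)^2$. Krause, Mirek and Trojan \cite{kmt} extended Lacey's estimate to two parameters and proved a corresponding oscillation inequality. We prove both of their theorems, in a stronger form.

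Throughout, $Q_1,Q_2\in\NN$ and $\Lambda$ is a finite subset of $Q_1^{-1}\ZZ\times Q_2^{-1}\ZZ$ such that
\begin{equation}
\label{eq:sep}
\max\{|\lambda_1-\lambda_1'|,|\lambda_2-\lambda_2'|\}\ge1
\quad\text{for distinct }\lambda,\lambda'\in\Lambda.
\end{equation}
With $R^\lambda_{n_1,n_2}=\lambda+A_{n_1}\times A_{n_2}$, we set
\[
P_{n_1,n_2}f=\sum_{\lambda\in\Lambda}\calF^{-1}\big(\ind{R^\lambda_{n_1,n_2}}\calF f\big).
\]

\begin{maintheorem}
\label{thm:A}
With an absolute constant $C$, every $f\in L^2(\RR^2)$ satisfies
\[
\Big\|\sup_{n_1,n_2\in\NN_0}|P_{n_1,n_2}f|\Big\|_{L^2}
\le C\log\log(Q_1+2)\cdot\log\log(Q_2+2)\,\|f\|_{L^2}.
\]
\end{maintheorem}

An increasing sequence $(N_k:k\in\NN)$ in $\NN_0$ determines the oscillation seminorm
\[
\calO\big(a_{n_1,n_2}:n_1,n_2\in\NN_0\big)
=\bigg(\sum_{k\in\NN}\sup_{N_k\le n_1,n_2\le N_{k+1}}|a_{n_1,n_2}-a_{N_k,N_k}|^2\bigg)^{1/2}.
\]

\begin{maintheorem}
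\label{thm:B}
With an absolute constant $C$, every increasing sequence $(N_k:k\in\NN)$ in $\NN_0$ and every $f\in L^2(\RR^2)$ satisfy
\[
\big\|\calO\big(P_{n_1,n_2}f:n_1,n_2\in\NN_0\big)\big\|_{L^2}
\le C\log\log(Q_1+2)\cdot\log\log(Q_2+2)\,\|f\|_{L^2}.
\]
\end{maintheorem}

In \cite{kmt} the maximal inequality carries the factor
\[
\log\log\big(Q_1\sqrt{|\Lambda|}\big)\cdot\log\log\big(Q_2\sqrt{|\Lambda|}\big),
\]
where, as usual, an iterated logarithm is read as a positive constant for small arguments. The oscillation inequality carries the square of this factor, and is proved for lacunary sequences with a constant depending on the sequence. Theorems \ref{thm:A} and \ref{thm:B} therefore contain both results.

The proof in \cite{kmt} divides $\NN_0^2$ into four regions, according to whether each parameter is small or large. Two small parameters are treated by a two-parameter Rademacher--Menshov inequality. For two large parameters, an approximate translation invariance and an averaging over periods reduce the problem to a single frequency. The single-frequency estimates are then derived from Littlewood--Paley theory, the Fefferman--Stein inequality and the oscillation theorem for one-parameter averages. The mixed regions need a third argument.

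We replace these steps by one identity in one variable, Lemma \ref{lem:dec}. It writes each $\ind{A_n}$ as a short sum of members of a fixed square-summable family, each multiplied by the symbol of an average along $Q\ZZ$. Such a symbol is \emph{exactly} invariant under translation by $Q^{-1}\ZZ$. Hence, when we multiply the identities for the two variables, the averages come out of the sum over $\Lambda$, even though $\Lambda$ need not be a product set. One application of the Cauchy--Schwarz inequality then gives Theorem \ref{thm:A} for all parameters at once. Theorem \ref{thm:B} follows from it by orthogonality.

The one-parameter ideas behind this are known. Binary splitting is the device of Rademacher and Menshov. Using it for small scales and periodicity for large ones is the scheme of Lacey \cite{lac}, followed in \cite{kmt}; common denominators were already exploited by Bourgain \cite{bou1}. Comparing sharp cutoffs with positive averages through a square function goes back to Kolmogorov \cite{kol}. The passage from maximal to oscillation bounds for nested projections is also known, see Mirek, Szarek and Wright \cite[Section 3]{msw}; Section \ref{sec:osc} just applies that argument to the present seminorm. In a one-parameter problem over function fields, L\^e and Lott \cite{ll} also reduce the large scales to linear averages, obtain a bound depending only on the common denominator, and deduce an oscillation inequality from it. For later multi-parameter work, concerning the Ionescu--Wainger fractions, see \cite{bmsw,hkl}. Our contribution is to combine the one-parameter devices in a single identity that survives tensor products, so that the second parameter requires no further analysis.

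\subsection{Notation}
We normalize the Fourier transform by $\calF f(\xi)=\int e^{-2\pi i\xi\cdot x}f(x)\,{\rm d}x$, and write $(a\otimes b)(\xi)=a(\xi_1)b(\xi_2)$. The constants implied by $\lesssim$ and $\gtrsim$ are absolute. For $L\in\NN$ let
\[
D_L(t)=\frac1L\sum_{k=0}^{L-1}e^{2\pi ikt}.
\]
Thus $D_L$ has period $1$, and $D_1\equiv1$.

\section{Oscillation seminorm}
\label{sec:osc}

We begin by showing that Theorem \ref{thm:A} implies Theorem \ref{thm:B}.

\begin{proposition}
\label{prop:osc}
If $\|\sup_{n_1,n_2}|P_{n_1,n_2}f|\|_{L^2}\le B\|f\|_{L^2}$ for all $f\in L^2(\RR^2)$, then for every increasing sequence $(N_k:k\in\NN)$ and all $f\in L^2(\RR^2)$,
\[
\big\|\calO\big(P_{n_1,n_2}f:n_1,n_2\in\NN_0\big)\big\|_{L^2}\le(B+1)\|f\|_{L^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sep}, $P_{n_1,n_2}$ is the Fourier projection onto $\bigcup_\lambda R^\lambda_{n_1,n_2}$, and these sets decrease in each parameter. Hence the functions $f_k=P_{N_k,N_k}f-P_{N_{k+1},N_{k+1}}f$ are Fourier projections of $f$ onto disjoint sets, and
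\[
P_{n_1,n_2}f-P_{N_k,N_k}f=P_{n_1,n_2}f_k-f_k
\quad\text{for }N_k\le n_1,n_2\le N_{k+1}.
\]
The squared $L^2$ norm of the oscillation is therefore at most $(B+1)^2\sum_k\|f_k\|_{L^2}^2\le(B+1)^2\|f\|_{L^2}^2$.
\end{proof}

\section{One-parameter decomposition}

\begin{lemma}
\label{lem:dec}
Let $Q,s\in\NN$ satisfy $Q\le2^{2^s}$. There is a countable family $\calB$ of measurable functions on $\RR$, vanishing outside $A_0$, such that
\begin{equation}
\label{eq:sq}
\sum_{b\in\calB}|b(t)|^2\le s+7\qquad(t\in\RR),
\end{equation}
and such that for every $n\in\NN_0$ we can write
\begin{equation}
\label{eq:dec}
\ind{A_n}(t)=\sum_{b\in\calB(n)}D_{L(n,b)}(Qt)\,b(t)\qquad(t\in\RR),
\end{equation}
where $\calB(n)\subseteq\calB$ has at most $s+1$ members and $L(n,b)\in\NN$.
\end{lemma}

\begin{proof}
Put $S=2^s$ and $L_n=\lceil2^n/Q\rceil$. Let $\calB$ consist of $\ind{A_0}$, $\ind{A_S}$ and the functions
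\begin{align*}
d_{l,j}(t)&=\ind{A_{(j+1)2^l}}(t)-\ind{A_{j2^l}}(t),&&0\le l<s,\quad0\le j<2^{s-l},\\
r_n(t)&=\ind{A_n}(t)-D_{L_n}(Qt)\ind{A_S}(t),&&n\ge S.
\end{align*}
For $n\ge S$ the definition of $r_n$ gives \eqref{eq:dec} with two terms. For $n<S$ the binary expansion of $n$ splits $[0,n)$ into at most $s$ intervals $[j2^l,(j+1)2^l)$ with $l<s$. By telescoping, $\ind{A_n}$ is the sum of $\ind{A_0}$ and the corresponding $d_{l,j}$. This is \eqref{eq:dec} with all $L(n,b)=1$.

It remains to check \eqref{eq:sq}. For fixed $l$ the functions $|d_{l,j}|$ are indicators of disjoint sets, so $\ind{A_0}$, $\ind{A_S}$ and all the $d_{l,j}$ contribute at most $s+2$. The function $r_n$ vanishes outside $A_S$. Fix $t\in A_S$, so that $|Qt|\le1/2$, and put $u_n=2^{n+1}|t|$. Note that $(L_n-1)Q\le2^n\le L_nQ$. If $u_n<1$, then $t\in A_n$ and
\[
|r_n(t)|=|1-D_{L_n}(Qt)|\le\frac1{L_n}\sum_{k=0}^{L_n-1}2\pi kQ|t|=\pi(L_n-1)Q|t|\le\frac\pi2u_n.
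\]
If $u_n\ge1$, then $t\notin A_n$ and
\[
|r_n(t)|=|D_{L_n}(Qt)|\le\frac1{L_n|\sin(\pi Qt)|}\le\frac1{2L_nQ|t|}\le\frac1{u_n}.
\]
Since $u_{n+1}=2u_n$, summing two geometric series gives $\sum_{n\ge S}|r_n(t)|^2\le\frac43\big(\frac{\pi^2}4+1\big)<5$.
\end{proof}

\section{Two-parameter logarithmic lemma}

The maximal theorem of Hardy and Littlewood \cite{hl} states that
\[
\sum_{j\in\ZZ}\sup_{L\in\NN}\Big(\frac1L\sum_{k=0}^{L-1}|a_{j+k}|\Big)^2\le4\sum_{j\in\ZZ}|a_j|^2
\]
for every sequence $(a_j:j\in\ZZ)$. For $g\in L^2(\RR^2)$ let
\[
\calM g(x)=\sup_{L_1,L_2\in\NN}\frac1{L_1L_2}\sum_{k_1=0}^{L_1-1}\sum_{k_2=0}^{L_2-1}|g(x_1+k_1Q_1,x_2+k_2Q_2)|.
\]
Apply the maximal theorem successively in $j_1$ and $j_2$ to $g(x_1+j_1Q_1,x_2+j_2Q_2)$, and integrate over $x\in[0,Q_1)\times[0,Q_2)$. This gives
\begin{equation}
\label{eq:hl}
\|\calM g\|_{L^2}\le4\|g\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
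For $\nu=1,2$ let $s_\nu=\lceil\log_2\log_2(Q_\nu+2)\rceil$, and let $\calB_\nu$ be the family that Lemma \ref{lem:dec} provides for $Q_\nu$ and $s_\nu$. For $a\in\calB_1$ and $b\in\calB_2$ define $f_{a,b}$ by
\[
\calF f_{a,b}(\xi)=\sum_{\lambda\in\Lambda}(a\otimes b)(\xi-\lambda)\,\calF f(\xi).
\]
By \eqref{eq:sep}, each $\xi$ lies in at most one of the squares $\lambda+A_0\times A_0$. Hence Plancherel's theorem and \eqref{eq:sq} give
\begin{equation}
\label{eq:bessel}
\sum_{a\in\calB_1}\sum_{b\in\calB_2}\|f_{a,b}\|_{L^2}^2\le(s_1+7)(s_2+7)\|f\|_{L^2}^2.
\end{equation}

Now expand $\ind{A_{n_1}}(\xi_1-\lambda_1)$ and $\ind{A_{n_2}}(\xi_2-\lambda_2)$ by \eqref{eq:dec}, multiply, and sum over $\lambda\in\Lambda$. Since $Q_\nu\lambda_\nu$ is an integer, $D_L(Q_\nu(\xi_\nu-\lambda_\nu))=D_L(Q_\nu\xi_\nu)$ does not depend on $\lambda$, and so
\[
\calF(P_{n_1,n_2}f)(\xi)=\sum_{a\in\calB_1(n_1)}\sum_{b\in\calB_2(n_2)}
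D_{L_1(n_1,a)}(Q_1\xi_1)\,D_{L_2(n_2,b)}(Q_2\xi_2)\,\calF f_{a,b}(\xi).
\]
Each term is the Fourier transform of the mean of $f_{a,b}(x_1+k_1Q_1,x_2+k_2Q_2)$ over $0\le k_1<L_1(n_1,a)$ and $0\le k_2<L_2(n_2,b)$. The modulus of this mean is at most $\calM f_{a,b}(x)$. There are at most $(s_1+1)(s_2+1)$ terms, so by the Cauchy--Schwarz inequality, almost everywhere,
\[
|P_{n_1,n_2}f|^2\le(s_1+1)(s_2+1)\sum_{a\in\calB_1}\sum_{b\in\calB_2}(\calM f_{a,b})^2.
\]
The right-hand side does not depend on $n_1,n_2$. We take the supremum, integrate, and use \eqref{eq:hl}, \eqref{eq:bessel} and $(s+1)(s+7)\le(s+4)^2$ to obtain
\begin{equation}
\label{eq:final}
\Big\|\sup_{n_1,n_2\in\NN_0}|P_{n_1,n_2}f|\Big\|_{L^2}\le4(s_1+4)(s_2+4)\|f\|_{L^2}.
\end{equation}
As $s_\nu+4\lesssim\log\log(Q_\nu+2)$, this proves Theorem \ref{thm:A}. Proposition \ref{prop:osc} then gives Theorem \ref{thm:B}.
\end{proof}

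We close with two remarks, which are not needed above.

\begin{remark}
The number of parameters plays no role. For a $1$-separated set in $Q_1^{-1}\ZZ\times\dots\times Q_d^{-1}\ZZ$, with distances measured in the maximum norm, multiplying $d$ copies of \eqref{eq:dec} gives \eqref{eq:final} with the constant $2^d\prod_{\nu=1}^d(s_\nu+4)$. The proof of Proposition \ref{prop:osc} is unchanged.
\end{remark}

\begin{remark}
The dependence on $Q_1$ and $Q_2$ in Theorem \ref{thm:A} is optimal. To see this we use a theorem of Karagulyan \cite[Theorem 1.1]{kar}: for each $N\ge2$ there are a permutation $\sigma$ of $\{1,\dots,N\}$ and coefficients with $\sum_{k=1}^N|c_k|^2=1$ such that
\[
G(x)=\max_{1\le m\le N}\Big|\sum_{k=1}^mc_ke^{2\pi i\sigma(k)x}\Big|
\quad\text{satisfies}\quad\|G\|_{L^2(0,1)}\gtrsim\log N.
\]
Given $Q\ge16$, take $N=\lfloor\log_2Q\rfloor-2$. For $1\le k\le N$ the interval $J_k=(2^{k-N-2},2^{k-N-1})$ has length at least $2/Q$, so it contains some $\theta_k\in Q^{-1}\ZZ$. The points $2\sigma(k)+\theta_k$ form a $1$-separated set $\Lambda_Q\subset Q^{-1}\ZZ$. Choose $\delta>0$ with $[\theta_k-\delta,\theta_k+\delta]\subset J_k$ for all $k$, and a Schwartz function $\phi$ with $\|\phi\|_{L^2}=1$ and $\calF\phi$ supported in $[-\delta,\delta]$. Let
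\[
g_Q(x)=\phi(x)\sum_{k=1}^Nc_ke^{4\pi i\sigma(k)x},
\]
so that $\|g_Q\|_{L^2}=1$. The Fourier projection onto $\Lambda_Q+A_n$ keeps exactly the terms with $k\le N-n$. The supremum over $n$ of the moduli of these projections is thus $|\phi(x)|G(2x)$. By Poisson summation $\sum_{j\in\ZZ}|\phi(x+j)|^2=1$, so this function has $L^2$ norm $\|G\|_{L^2(0,1)}\gtrsim\log\log Q$. For $Q_1,Q_2\ge16$, the choice $\Lambda=\Lambda_{Q_1}\times\Lambda_{Q_2}$ and $f=g_{Q_1}\otimes g_{Q_2}$ therefore attains the bound of Theorem \ref{thm:A} up to a constant.
\end{remark}

\end{document}
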